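\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\let\leq\leqslant
\let\geq\geqslant

\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title{A short proof that the $k$-strong induced arboricity is bounded on classes of bounded expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
 An induced forest is $k$-strong if each of its components has at least $k$ edges.
 The $k$-strong induced arboricity $f_k(G)$ is the least number of such forests that together contain every edge of $G$ lying in at least one such forest.
 Axenovich, Gon\c{c}alves, Rollin, and Ueckerdt proved that $f_k$ is bounded on every class of bounded expansion.
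 Their argument combines the existence of low tree-depth colorings with a detailed analysis of graphs of bounded tree-depth.

 We prove this theorem directly from the definition of bounded expansion, using one short induction and greedy coloring.
 The proof also gives better constants.
 For example, $f_2(G) \leq 50$ for planar $G$, and $f_k(G) \leq (4t+4)^{k-1}\binom{t+1}{2}$ for $G$ of tree-width at most~$t$.
\end{abstract}

\section{Introduction}\label{sec:introduction}

Let $G$ be a finite simple graph and let $k$ be a positive integer.
A \emph{$k$-strong forest} in $G$ is an acyclic induced subgraph with no component of fewer than $k$ edges.
The edges that occur in $k$-strong forests are called \emph{$k$-valid}, and a family of subgraphs \emph{covers} a set $X$ of edges if each edge of $X$ lies in a member of the family.
The {\bf \emph{$k$-strong induced arboricity}} $f_k(G)$ is the minimum size of a family of $k$-strong forests that covers the $k$-valid edges.
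For $k=1$ this is the \emph{induced arboricity}, the number of induced forests needed to cover $E(G)$.

These notions are due to Axenovich, Gon\c{c}alves, Rollin, and Ueckerdt~\cite{AGRU18}, who were motivated by a question on vertex-distinguishing labelings from~\cite{AHP16}.
Their main theorem says that $f_k$ is bounded on each class of bounded expansion.
The proof in~\cite{AGRU18} has two parts.
The low tree-depth coloring theorem of Ne\v{s}et\v{r}il and Ossona de Mendez~\cite{NO08} reduces the problem to graphs of bounded tree-depth.
These are then handled by an induction on the depth, which splits the $k$-valid edges into five types and relies on a second induction to count so-called almost $k$-valid edges.

Later, Axenovich, D\"orr, Rollin, and Ueckerdt~\cite{ADRU19} characterized the classes on which $f_1$ is bounded in terms of the chromatic number of shallow minors.
Goetze and Zang~\cite{GZ26} compared induced and non-induced covers by graphs from a hereditary class.
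Neither work addresses $f_k$ for $k \geq 2$, where the difficulty is that small components can not be used and must be enlarged in a compatible way.
We are not aware of another proof of the theorem for general~$k$.

\paragraph{Our results:}
The purpose of this paper is an elementary proof of the main theorem of~\cite{AGRU18}.
It uses neither tree-depth nor any result from the theory of sparse graphs.
Shallow minors and bounded expansion are defined in Section~\ref{sec:preliminaries}.

\begin{theorem}[Axenovich~\textit{et al.}~\cite{AGRU18}]\label{thm:main}
 For every graph class $\cC$ of bounded expansion and every integer $k \geq 1$, there is a constant $c_k = c(k,\cC)$ such that $f_k(G) \leq c_k$ for all $G \in \cC$.
\end{theorem}

\begin{remark}
 Only minors of depth $k$ are used.
 If $a$ is an integer and $|E(H)| \leq a|V(H)|$ for all $k$-shallow minors $H$ of $G$, then the proof gives $f_k(G) \leq 4^{k-1}(2a+1)^{k+2}$.
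\end{remark}

The idea is to choose for each $k$-valid edge an induced tree on $k$ edges containing it, and to grow all these trees simultaneously, one vertex per round.
Suppose that the current trees are pairwise disjoint and non-adjacent.
Then the trees that add the same vertex merge into a single \emph{induced} tree.
If the merged tree has at least $k$ edges, it can serve as a component of a $k$-strong forest.
If not, fewer than $k$ trees have collided, and we can afford to separate them.
A proper coloring of a shallow minor keeps different merged trees apart.

The same induction relates $f_k$ to the induced arboricity.

\begin{theorem}\label{thm:f1}
 If every $k$-shallow minor of a graph $G$ is $q$-colorable, then $f_k(G) \leq (4q)^{k-1} f_1(G)$.
 For $k=2$ we have the stronger bound $f_2(G) \leq (q+1)f_1(G)$.
\end{theorem}

\begin{corollary}\label{cor:classes}
 Let $k \geq 1$.
 If $G$ is planar, then $f_k(G) \leq 10 \cdot 16^{k-1}$ and $f_2(G) \leq 50$.
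 If $G$ has tree-width at most $t$, then $f_k(G) \leq (4t+4)^{k-1}\binom{t+1}{2}$.
\end{corollary}

For comparison, the bounds in~\cite{AGRU18} are $f_2(G) \leq 310$ for planar graphs and $f_k(G) \leq \binom{t^{k+1}+1}{k+1}(2k)^{k+1}$ for tree-width $t \geq 2$.
Lowering the order of magnitude of the latter is posed there as a problem, and Corollary~\ref{cor:classes} reduces its degree in $t$ from $(k+1)^2$ to $k+1$.

Several ingredients of our argument have appeared before.
Contracting subgraphs and coloring the resulting minor is how Faudree, Gy\'arf\'as, Schelp, and Tuza~\cite{FGST90} bound the strong chromatic index of planar graphs.
Matchings are contracted in a similar way in~\cite{AGRU18} to bound $f_2$ on minor-closed classes.
The distinction between many and few branches at a common vertex occurs in the tree-depth argument of~\cite{AGRU18}.
Finally, gaining one unit of radius per round resembles the standard proofs of uniform quasi-wideness, see~\cite{NO12}.
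Our contribution is to run the induction along the chosen trees themselves, with an invariant that makes any decomposition of $G$ unnecessary.

\paragraph{Organization of the paper:}
Section~\ref{sec:preliminaries} contains the definitions.
The induction is carried out in Lemma~\ref{lem:grow} in Section~\ref{sec:growing}, where we also derive Theorem~\ref{thm:f1} and Corollary~\ref{cor:classes}.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:main} and depends on Lemma~\ref{lem:grow} alone.
Section~\ref{sec:conclusions} lists some remaining questions.

\section{Preliminaries}\label{sec:preliminaries}

\paragraph{Notation:}
Two subgraphs of $G$ \emph{touch} if they share a vertex or some edge of $G$ joins them.
Thus, if no two members of a family of induced trees touch, then their union is an induced forest whose components are these trees.

\paragraph{Graph class properties:}
We use the standard definitions, see~\cite{NO12}.

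\begin{description}
 \item{Shallow minor:~~}
  A graph $H$ is a \emph{$d$-shallow minor} of $G$ if one can assign to the vertices of $H$ pairwise vertex-disjoint connected induced subgraphs of $G$, each of radius at most $d$, so that adjacent vertices receive touching subgraphs.
  The $d$-shallow minors of $G$ include $G$ itself and are closed under taking subgraphs.

 \item{Bounded expansion:~~}
  A class $\cC$ has \emph{bounded expansion} if for each $d \geq 0$ there is an integer $a_d$ such that $|E(H)| \leq a_d|V(H)|$ whenever $H$ is a $d$-shallow minor of a member of $\cC$.
\end{description}

\section{Growing witness trees}\label{sec:growing}

Fix $G$ and $k$.
For each $k$-valid edge $e$, name its endpoints $v_0(e)$ and $v_1(e)$, in an arbitrary order.
The edge $e$ lies in an induced tree with at least $k$ edges.
Inside this tree, successively choose new vertices $v_2(e),\ldots,v_k(e)$, each adjacent to an earlier one.
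For $0 \leq j \leq k$, let $T_j(e)$ be the subgraph of $G$ induced by $v_0(e),\ldots,v_j(e)$.
Then $T_j(e)$ is an induced tree with $j$ edges.
For $j \geq 1$ it contains $e$, and $v_j(e)$ has exactly one neighbor in $T_{j-1}(e)$.
In the terminology of~\cite{AGRU18}, $T_k(e)$ is a \emph{witness tree} for $e$.

We call a set $X$ of $k$-valid edges \emph{$j$-scattered} if $T_j(e)$ and $T_j(e')$ do not touch for any distinct $e,e' \in X$.

\begin{lemma}\label{lem:grow}
 Suppose that every $k$-shallow minor of $G$ is $q$-colorable, and let $0 \leq j \leq k$.
 Then every $j$-scattered set can be covered by at most
 \[
  n_j = q^{k-j}\prod_{i=j+1}^{k} \left\lceil \frac{k}{i} \right\rceil
 \]
 $k$-strong forests.
\end{lemma}

\begin{proof}
 We use downward induction on $j$.
 If $X$ is $k$-scattered, then the union of the trees $T_k(e)$, $e \in X$, is a $k$-strong forest covering $X$, and $n_k = 1$.

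 Now let $1 \leq j \leq k$, assume the statement for $j$, and let $X$ be $(j-1)$-scattered.
 Group the edges of $X$ by their next vertex: for each $z$ in $Z = \{v_j(e) \mid e \in X\}$, put
 \[
  X_z = \{e \in X \mid v_j(e) = z\} \qquad\text{and}\qquad S_z = \bigcup_{e \in X_z} T_j(e).
 \]
 The vertex $v_j(e)$ is not in $T_{j-1}(e)$ but has a neighbor there.
 As $X$ is $(j-1)$-scattered, it is not in $T_{j-1}(e')$ for any other $e' \in X$ either.
 Hence the graphs $S_z$, $z \in Z$, are pairwise vertex-disjoint.
 Moreover, the induced trees $T_{j-1}(e)$, $e \in X_z$, pairwise do not touch, and $z$ has exactly one neighbor in each of them.
 Hence $S_z$ is an induced tree.
 It has $j|X_z|$ edges, including those of $X_z$, and all its vertices are within distance $j \leq k$ of $z$.

 Consequently, the graph on $Z$ in which distinct $z,z'$ are adjacent when $S_z$ and $S_{z'}$ touch is a $k$-shallow minor of $G$.
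 Color it properly with $q$ colors and consider the trees $S_z$ of one color, no two of which touch.
 \begin{itemize}
  \item Those with at least $k$ edges form a single $k$-strong forest, which covers their sets $X_z$.
  \item Each of the others has $|X_z| \leq \lceil k/j \rceil - 1$.
   So the union of their sets $X_z$ splits into $\lceil k/j \rceil - 1$ parts, each with at most one edge from any $X_z$.
   Every part is $j$-scattered, because $T_j(e) \subseteq S_z$ for $e \in X_z$.
   By induction, every part is covered by at most $n_j$ $k$-strong forests.
 \end{itemize}
 Summing over the $q$ colors, the number of forests used to cover $X$ is at most
 \[
  q\bigl(1 + (\lceil k/j \rceil - 1)\,n_j\bigr) \leq q \lceil k/j \rceil\, n_j = n_{j-1}. \qedhere
 \]
\end{proof}

For the explicit constants we note that
\begin{equation}\label{eq:product}
 \prod_{i=1}^{k} \left\lceil \frac{k}{i} \right\rceil \leq \prod_{i=1}^{k} \frac{k+i-1}{i} = \binom{2k-1}{k} \leq 4^{k-1}.
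\end{equation}

\subsection{Proof of Theorem~\ref{thm:f1}}

Cover $E(G)$ by $f_1(G)$ induced forests and let $F$ be one of them.
The components of $F$ with at least $k$ edges form a $k$-strong forest.
The $k$-valid edges in the other components split into $k-1$ sets, each with at most one edge from any component.
These sets are $1$-scattered, since $F$ is induced.
So Lemma~\ref{lem:grow} gives
\[
 f_k(G) \leq \bigl(1+(k-1)n_1\bigr) f_1(G).
\]
If $k=2$, then $n_1 = q$ and the factor equals $q+1$.
In general it is at most $kn_1 = q^{k-1}\prod_{i=1}^k \lceil k/i \rceil$, which is at most $(4q)^{k-1}$ by~\eqref{eq:product}.
\qed

\subsection{Proof of Corollary~\ref{cor:classes}}

A proper coloring is \emph{acyclic} if no cycle uses only two colors.
As observed in~\cite{AGRU18}, an acyclic coloring with $x$ colors gives $f_1(G) \leq \binom{x}{2}$, by taking one induced forest for each pair of colors.

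Every planar graph has an acyclic coloring with five colors~\cite{Bor79}, and its minors are planar and therefore $4$-colorable~\cite{RSST97}.
So Theorem~\ref{thm:f1} applies with $f_1(G) \leq 10$ and $q=4$.

A graph of tree-width at most $t$ is a subgraph of a $(t+1)$-colorable chordal graph, and its minors again have tree-width at most $t$, see~\cite{Bod98}.
Every proper coloring of a chordal graph is acyclic, because the vertex set of any cycle contains a triangle.
So Theorem~\ref{thm:f1} applies with $f_1(G) \leq \binom{t+1}{2}$ and $q=t+1$.
\qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Let $G \in \cC$, let $a_k$ be as in the definition of bounded expansion, and put $q = 2a_k+1$.
Every non-empty subgraph of a $k$-shallow minor of $G$ has a vertex of degree at most $q-1$.
Hence every $k$-shallow minor of $G$ can be greedily colored with $q$ colors.

This applies in particular to $G$, so fix a proper $q$-coloring of $G$.
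Next, repeatedly delete a vertex of current degree at most $q-1$, after directing its remaining edges away from it.
This orients $G$ with all out-degrees at most $q-1$.
At each vertex, give the outgoing edges distinct numbers from $\{1,\ldots,q-1\}$.

For each $k$-valid edge $e$, let $v_0(e)$ be its tail, and label $e$ by its number together with the color of its tail.
Two edges with the same label have distinct tails of the same color, so these tails are not adjacent.
Thus the labels partition the $k$-valid edges into at most $q(q-1)$ sets that are $0$-scattered.
By Lemma~\ref{lem:grow} and~\eqref{eq:product},
\[
 f_k(G) \leq q(q-1)\,n_0 \leq 4^{k-1}q^{k+2},
\]
and the right-hand side depends only on $k$ and $\cC$.
\qed

\section{Conclusions}\label{sec:conclusions}

We have seen that bounding $f_k$ requires only an orientation of $G$ with small out-degrees and proper colorings of its $k$-shallow minors with few colors.
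Although the resulting constants are reasonable, they do not supersede all the specialized estimates of~\cite{AGRU18}.
The bound $f_2(G) \leq 3\binom{t+1}{3}$ proved there for tree-width $t \geq 2$ is slightly better than the bound $(t+2)\binom{t+1}{2}$ given by Theorem~\ref{thm:f1}.
Likewise, the bound $(2k)^d$ proved there for tree-depth $d$ is polynomial in $k$, whereas all our bounds are exponential in $k$.

It would be interesting to know whether the maximum of $f_k$ over planar graphs, or over graphs of a fixed tree-width, is bounded by a polynomial in $k$.
One may also ask whether, for fixed $k \geq 2$, the exponent $k+1$ of $t$ in Corollary~\ref{cor:classes} is best possible.

\end{document}
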